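\documentclass[11pt,twoside,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\title[The global estimate for the Diederich--Fornaess index]
{A short proof of the global estimate for the Diederich--Fornaess index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pa}{\partial}
\newcommand{\opa}{\overline\pa}
\newcommand{\ol}{\overline}
\newcommand{\hd}{\hat{\delta}}
\newcommand\C{\mathbb{C}}

\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
The bound of Adachi--Brinkschulte and Fu--Shaw for the Diederich--Fornaess
index in terms of the rank of the Levi-form is derived from Stokes' formula
and linear algebra, using only two derivatives of the defining function.
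\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This note gives a short, self-contained proof that a domain has small
Diederich--Fornaess index when its Levi-form is degenerate along the whole
boundary.

We begin with the definitions, which are those of \cite{ABr}. Let $\Omega$ be a
relatively compact domain with $\mathcal{C}^2$-smooth boundary in a complex
manifold $X$. A real function $\rho\in\mathcal{C}^2(\ol\Omega)$ is a
\emph{defining function} if $\Omega=\{\rho<0\}$ and $d\rho\neq0$ on
$\pa\Omega$. We write $\hd=-\rho$. The \emph{Diederich--Fornaess index}
$\eta(\Omega)$ is the supremum of all $\eta\in(0,1)$ for which $-\hd^\eta$ is
strictly plurisubharmonic in $\Omega$ for some defining function. It is $0$
when no such $\eta$ exists.

By \cite{DiFo}, the index is positive for pseudoconvex $\Omega$ in a Stein
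manifold. Such a domain always has strictly pseudoconvex boundary points, but
in other manifolds the Levi-form may be degenerate everywhere. In that case
the following estimate applies. It was found independently by Adachi and
Brinkschulte \cite{ABr}, who state it for $\mathcal{C}^3$-smooth boundaries,
and by Fu and Shaw \cite{FuSh}, who state it for $\mathcal{C}^2$-smooth ones.

\begin{MainTheorem}
Let $\Omega\Subset X$ be a domain with $\mathcal{C}^2$-smooth boundary in a
complex manifold of dimension $n\geq2$, and let $0\leq\ell\leq n-1$. If the
Levi-form of $\pa\Omega$ has at least $\ell$ zero eigenvalues at every point,
then $\eta(\Omega)\leq\frac{n-\ell}{n}$.
\end{MainTheorem}

The case $\ell=n-1$ reads as follows.

\begin{Corollary}
A domain with Levi-flat boundary has index at most $\frac1n$.
\end{Corollary}

We next describe the earlier proofs. In \cite{ABr}, the $\opa$-equation is
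solved in top degree by an estimate of Donnelly--Fefferman type, and the
solution is extended across $\pa\Omega$. Fu and Shaw argue much more directly:
they convert the Monge--Amp\`ere mass of $-\hd^\eta$ into an integral of the
Levi determinant of a level set $\{\hd=t\}$. (Boundary Monge--Amp\`ere measures
were related to the Levi-form already by Demailly \cite{De}.) For smooth
Levi-flat boundaries there is also a CR proof by Adachi \cite{A}.

Both \cite{ABr} and \cite{FuSh} rest on a pointwise estimate, namely that this
determinant is $O(t^\ell)$. It is obtained by differentiating the Levi-form,
which takes a third derivative of $\rho$. For $\mathcal{C}^2$ defining
functions it is false, however smooth the boundary is (Remark \ref{example}).
To cover all the defining functions that enter $\eta(\Omega)$, these arguments
therefore have to be preceded by a regularization of $\rho$. Harrington
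\cite[Theorem 1.1 and the discussion after it]{H} provides one, for a strong
variant of the index, through a third-order analysis near the boundary.

Our proof needs neither the pointwise estimate nor a regularization. The idea
is that the determinant is still $O(t^\ell)$ \emph{on average}. Let $m_j(t)$ be
the integral over $\{\hd=t\}$ of the $j$-th elementary symmetric function of
the Levi eigenvalues, suitably normalized. Stokes' formula gives
\[
m_j(t)\lesssim\int_0^t m_{j-1}(s)\,ds\qquad(n-\ell\leq j\leq n-1),
\]
and each of these $\ell$ inequalities gains one power of $t$. The computation
of Fu and Shaw, which we reproduce in Section \ref{sec:proof}, then finishes
the proof. If only $\mathcal{C}^3$ defining functions are admitted, their
argument is complete, and we do not claim to shorten it. The simplification
concerns the theorem as stated above.

Integral formulas for the $m_j$ in $\C^n$ appear in the work of Martino and
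Montanari \cite{MM}, and lowering the degree by repeated integration by parts
is in the spirit of the Chern--Levine--Nirenberg inequalities \cite{CLN}. None
of the cited results is used below.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries on Stokes' formula}

Fix a smooth hermitian metric $\omega_0$ on $X$, with volume form
$dV=\omega_0^n/n!$, and a defining function $\rho=-\hd$. We put
$d^c=\frac i2(\opa-\pa)$ and $\theta=d^c\rho$, so that
\[
d\theta=i\pa\opa\rho,\qquad d\rho\wedge\theta=i\pa\rho\wedge\opa\rho .
\]
Let $\Omega_t=\{\hd>t\}$. Choose $t_0>0$ so small that $\Omega_{t_0}$ is
non-empty and $d\rho\neq0$ on the compact collar $U=\{0\leq\hd\leq t_0\}$.

At a point of $U$, let $\lambda_1,\dots,\lambda_{n-1}$ be the eigenvalues of
$i\pa\opa\rho$ on $\ker\pa\rho$ with respect to $\omega_0$. They are the Levi
eigenvalues of the level set through that point. Their $j$-th elementary
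symmetric function is denoted by $\sigma_j$, with $\sigma_0=1$. Constants
implicit in $\lesssim$ depend only on $n$, $\rho$, $\omega_0$ and $t_0$.

Let $0\leq t\leq t_0$, let $\alpha$ be a $1$-form of class $\mathcal{C}^1$ on
$\ol\Omega_t$, and let $\gamma$ be a smooth form of degree $2(n-1-j)$ on $X$.
Then
\begin{equation}\label{stokes}
\int_{\pa\Omega_t}\alpha\wedge(d\alpha)^j\wedge\gamma
=\int_{\Omega_t}\bigl((d\alpha)^{j+1}\wedge\gamma
-\alpha\wedge(d\alpha)^j\wedge d\gamma\bigr).
\end{equation}
For smooth $\alpha$ this is Stokes' formula. The general case follows by
approximating $\alpha$ in the $\mathcal{C}^1$-norm, in which both sides are
continuous.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A special family of forms}

For $0\leq j\leq n-1$ we consider the continuous forms on $\ol\Omega$
\begin{align*}
\phi_j&=\theta\wedge(d\theta)^j\wedge\omega_0^{n-1-j},\\
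d\phi_j&=(d\theta)^{j+1}\wedge\omega_0^{n-1-j}
-\theta\wedge(d\theta)^j\wedge d(\omega_0^{n-1-j}).
\end{align*}
For $0\leq t\leq t_0$ we set
\begin{equation}\label{mass}
m_j(t)=\int_{\pa\Omega_t}\phi_j=\int_{\Omega_t}d\phi_j ,
\end{equation}
where the second equality is \eqref{stokes}. In particular, every $m_j$ is
bounded.

\begin{Lemma}\label{algebra}
Suppose that $\lambda_1,\dots,\lambda_{n-1}\geq0$ on $U$. Then, on $U$,
\begin{align}
d\rho\wedge\phi_j&=j!\,(n-1-j)!\,|\pa\rho|^2\,\sigma_j\,dV
&&(0\leq j\leq n-1),\label{trace}\\
|d\phi_j|&\lesssim\sigma_{j-1}&&(1\leq j\leq n-1).\label{lower}
\end{align}
\end{Lemma}

\begin{proof}
At a point of $U$, choose $(1,0)$-covectors $e_1,\dots,e_n$ such that
$\omega_0=i\sum e_\nu\wedge\ol e_\nu$, $\pa\rho=|\pa\rho|\,e_n$, and
\[
d\theta=L+E,\qquad L=i\sum_{\nu<n}\lambda_\nu\,e_\nu\wedge\ol e_\nu ,
\]
where each term of $E$ contains $e_n$ or $\ol e_n$. The norms of $L$ and $E$
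are at most $\sup_U|d\theta|$. The form
$d\rho\wedge\theta=|\pa\rho|^2\,ie_n\wedge\ol e_n$ annihilates $E$, so
$d\rho\wedge\phi_j=d\rho\wedge\theta\wedge L^j\wedge\omega_0^{n-1-j}$. This
gives \eqref{trace}.

Since $E^2$ is divisible by $e_n\wedge\ol e_n$, we have $E^3=0$ and
$\theta\wedge E^2=0$. By the binomial formula, both $(d\theta)^{j+1}$ and
$\theta\wedge(d\theta)^j$ are therefore the product of $L^{j-1}$ with a bounded
form, and so is $d\phi_j$. Up to a constant, each coefficient of $L^{j-1}$ is
one of the summands $\lambda_{\nu_1}\cdots\lambda_{\nu_{j-1}}$ of
$\sigma_{j-1}$. All these summands are nonnegative, and \eqref{lower} follows.
\end{proof}

\begin{Theorem}\label{decay}
Suppose that $\lambda_1,\dots,\lambda_{n-1}\geq0$ on $U$, and that at least
$\ell$ of them vanish at each point of $\pa\Omega$. Then
$m_{n-1}(t)\lesssim t^\ell$ for $0\leq t\leq t_0$.
\end{Theorem}

\begin{proof}
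Let $n-\ell\leq j\leq n-1$. Then $\sigma_j=0$ on $\pa\Omega$, so $\phi_j$
restricts to zero there by \eqref{trace}, and $m_j(0)=0$. As $|\pa\rho|$ is
bounded away from zero on $U$, we obtain from \eqref{mass}, Lemma
\ref{algebra} and Fubini's theorem
\[
m_j(t)=-\int_{\{0<\hd<t\}}d\phi_j
\lesssim\int_{\{0<\hd<t\}}d\rho\wedge\phi_{j-1}
=\int_0^t m_{j-1}(s)\,ds .
\]
Starting from the bounded function $m_{n-\ell-1}$ and applying this $\ell$
times gives the assertion.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Main Theorem]
Let $\rho=-\hd$ be a defining function and $\eta\in(0,1)$ an exponent such that
$u=-\hd^\eta$ is strictly plurisubharmonic in $\Omega$. We have
\[
d^cu=\eta\hd^{\eta-1}\theta,\qquad
dd^cu=\eta\hd^{\eta-1}\Bigl(d\theta+\frac{1-\eta}{\hd}\,d\rho\wedge\theta\Bigr).
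\]
Restricting $dd^cu$ to $\ker\pa\rho$ shows that the $\lambda_\nu$ are positive
on $U\cap\Omega$, hence nonnegative on $U$. Thus Theorem \ref{decay} applies.
Moreover, since $\theta\wedge\theta=0$,
\[
d^cu\wedge(dd^cu)^{n-1}=\eta^n\hd^{n\eta-n}\phi_{n-1}.
\]
Now \eqref{stokes} with $\alpha=d^cu$, $j=n-1$ and $\gamma=1$ yields, for
$0<t\leq t_0$,
\[
0<\int_{\Omega_{t_0}}(dd^cu)^n\leq\int_{\Omega_t}(dd^cu)^n
=\eta^n\,t^{n\eta-n}\,m_{n-1}(t)\lesssim t^{n\eta-n+\ell}.
\]
Letting $t\to0$, we conclude that $n\eta-n+\ell\leq0$. Taking the supremum over
$\rho$ and $\eta$ gives $\eta(\Omega)\leq\frac{n-\ell}{n}$.
\end{proof}

\begin{Remark}\label{example}
The following example is not needed for the proof. It shows that Theorem
\ref{decay} has no pointwise analogue. Near the origin of $\C^n$, let
$y=\operatorname{Im}z_n$, $\varphi=|z|^{3/2}$ and $\hd=ye^{-\varphi}$. The
second derivatives of $\hd$ are $O(|z|^{1/2})$, so $-\hd$ is a $\mathcal{C}^2$
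defining function of the half-space $\{y>0\}$, for which $\ell=n-1$. At the
points $(0,\dots,0,iy)$, all the Euclidean Levi eigenvalues equal
$\frac34\hd\,y^{-1/2}$. Hence $\sigma_{n-1}$ has the order of $\hd^{\ell/2}$
there, and is not $O(\hd^\ell)$. A partition of unity transplants this function
to any domain with real-analytic Levi-flat boundary.

Plurisubharmonicity does not rule out this local behavior. Indeed, for every
$\eta\in(0,1)$, the inequality $\eta|a+b|^2\leq|a|^2+\frac{\eta}{1-\eta}|b|^2$
gives
\[
i\pa\opa(-\hd^\eta)\geq\eta\hd^\eta
\Bigl(i\pa\opa\varphi-\frac{\eta}{1-\eta}\,i\pa\varphi\wedge\opa\varphi\Bigr)
\]
on $\{y>0\}$. The right-hand side is positive near the origin, because
$i\pa\opa\varphi\geq\frac9{16}|z|^{-1/2}\,i\pa\opa|z|^2$ and $\pa\varphi\to0$.
\end{Remark}

\begin{thebibliography}{FuSh}
\footnotesize

\bibitem[A]{A} \textsc{M. Adachi:} \emph{A CR proof for a global estimate of
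the Diederich--Fornaess index of Levi-flat real hypersurfaces.}
arXiv:1410.2789.

\bibitem[ABr]{ABr} \textsc{M. Adachi, J. Brinkschulte:} \emph{A global estimate
for the Diederich--Fornaess index of weakly pseudoconvex domains.} Nagoya Math.
J. {\bf 220}, 67--80 (2015). arXiv:1401.2264.

\bibitem[CLN]{CLN} \textsc{S. S. Chern, H. I. Levine, L. Nirenberg:}
\emph{Intrinsic norms on a complex manifold.} In: Global Analysis (Papers in
Honor of K. Kodaira), Univ. Tokyo Press, 119--139 (1969).

\bibitem[De]{De} \textsc{J.-P. Demailly:} \emph{Mesures de Monge--Amp\`ere et
mesures pluriharmoniques.} Math. Z. {\bf 194}, 519--564 (1987).

\bibitem[DiFo]{DiFo} \textsc{K. Diederich, J. E. Fornaess:} \emph{Pseudoconvex
domains: bounded strictly plurisubharmonic exhaustion functions.} Invent. Math.
{\bf 39}, 129--141 (1977).

\bibitem[FuSh]{FuSh} \textsc{S. Fu, M.-C. Shaw:} \emph{The
Diederich--Forn{\ae}ss exponent and non-existence of Stein domains with
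Levi-flat boundaries.} J. Geom. Anal. {\bf 26}, 220--230 (2016).
arXiv:1401.1834.

\bibitem[H]{H} \textsc{P. S. Harrington:} \emph{The strong
Diederich--Forn{\ae}ss index on $C^2$ domains in Hermitian manifolds.}
arXiv:2209.04679.

\bibitem[MM]{MM} \textsc{V. Martino, A. Montanari:} \emph{Integral formulas for
a class of curvature PDE's and applications to isoperimetric inequalities and
to symmetry problems.} arXiv:0707.2056.

\end{thebibliography}
\end{document}
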